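\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}
\title{Stability and Markov Property of Minimal Supersolutions without Convexity, Monotonicity or Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and stability of the minimal supersolution of a backward stochastic differential equation for every lower semicontinuous generator whose negative part grows at most quadratically in the control, locally in the value variable. The filtration is arbitrary. No convexity, monotonicity, normalization or recession condition is needed, and the quadratic rate cannot be improved. For a forward diffusion in a Brownian filtration, the minimal supersolution is a lower semicontinuous function of time and state. This function is the smallest viscosity supersolution of the associated PDE above a given floor, and viscosity and probabilistic supersolutions coincide.

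\smallskip\noindent
\emph{Keywords:} Supersolutions of BSDEs; Stability; Epi-convergence; Markov Property; Viscosity Supersolutions.

\noindent\emph{AMS Classification:} 60H10, 60H30, 35D40.
\end{abstract}

\section{Introduction}

This paper is concerned with the dependence of minimal supersolutions on their data. Given a Brownian motion $W$, a forward process $X$, a generator $g$ and a terminal function $\varphi$, one looks for the smallest process $Y=\cE(X)$ which, for a suitable control $Z$, satisfies
\begin{equation}\label{star}
Y_s-\int_s^t g_r(X_r,Y_r,Z_r)\,dr+\int_s^tZ_r\,dW_r\ge Y_t\quad(s\le t\le T),\qquad Y_T\ge\varphi(X_T).\tag{$*$}
\end{equation}
Drapeau and Mainberger \cite{DM} showed that $X\mapsto\cE(X)$ is lower semicontinuous. They work in the Brownian filtration with a generator that is positive, lower semicontinuous, convex in $z$, and either monotone in $y$ or convex in $(y,z)$. They also need a condition \textsc{(rec)} on closed convex epigraphical limits, which fails already for $g=(1-xz)^2$.

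Our first and main result, Theorem \ref{thm:stab}, keeps only lower semicontinuity from this list. Positivity is replaced by
\[
g\ge-\alpha-\gamma|z|^2\quad\text{locally in }y,
\]
and the filtration may be any one in which $W$ is a Brownian motion. Generators and terminal conditions may vary freely, subject to an epigraphical lower bound. The conclusion holds at all times simultaneously, and for approximations from below the controls converge as well. In this generality the existence of the minimal supersolution has to be proved too, which is done in Theorem \ref{thm:ex}. Proposition \ref{prop:sharp} shows that existence and stability both break down for every superquadratic rate, and that the epigraphical bound is necessary.

The second result concerns forward diffusions. In \cite{DM} the identity $\cE_t(X)=u(t,X_t)$ is obtained if $u$ is continuous or monotone in $x$, or if $g$ is convex in $(x,y,z)$. Theorem \ref{thm:markov} gives it without any of these conditions. The third result, Theorem \ref{thm:visc}, removes joint convexity and positivity from the identification of $u$ as a minimal viscosity supersolution. It also shows that a lower semicontinuous function is a viscosity supersolution exactly when it is a supersolution along the diffusion, with no growth restriction on the function.

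Earlier existence theorems for general generators assume an affine lower bound together with a structural condition. This is convexity in $z$ and monotonicity in $y$ in Drapeau, Heyne and Kupper \cite{DHK}, and joint convexity in \cite{DKRT}. In Heyne, Kupper and Mainberger \cite{HKM}, whose proof rests on Barlow and Protter \cite{BP}, it is a normalization such as $g(y,0)=0$. Stability with respect to convex generators is studied in \cite{DHK,GHK}. The closest results without convexity are Peng's monotonic limit theorem \cite{Peng}, which treats Lipschitz generators under constraints, and its viscosity counterpart by Peng and Xu \cite{PX}. See \cite{EK,BPT} for Lipschitz generators with jumps or in general filtrations, and \cite{DHB} for the ill-posedness of superquadratic equations.

Several of our tools are borrowed. In place of the convex combinations used in \cite{DHK,DM}, we prove that the controls themselves converge in measure, by transposing the truncation argument of Boccardo and Murat \cite{BM} to semimartingales. Exponential changes of variable, applied to a difference of two processes, are used as in Kobylanski \cite{Kob}. Admitting the value $+\infty$ through truncations is customary in nonlinear potential theory. The approximation from below by Lipschitz equations in the Markovian part follows \cite{Peng,PX,DKRT,DM}.

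Section \ref{sec2} fixes the notation, and Section \ref{sec3} contains existence, stability and sharpness. The Markov property is proved in Section \ref{sec4} and the viscosity characterization in Section \ref{sec5}. The appendix contains the limit lemma on which everything rests, and a comparison lemma.

\section{Setting and notation}\label{sec2}

Let $(\Omega,\F,(\F_t)_{t\in[0,T]},P)$ satisfy the usual conditions and carry a $d$-dimensional $(\F_t)$-Brownian motion $W$. We do not assume that $\F_0$ is trivial, so all results apply on subintervals $[t,T]$. For processes, \emph{a.e.} means outside a $P\otimes dt$-null set, and \emph{everywhere} means for all $t$ outside one $P$-null set. Localizing sequences of stopping times are eventually equal to $T$, almost surely. A local supermartingale is a process $Y_0+M-A$, where $M$ is a local martingale, $A$ is predictable and increasing, and $M_0=A_0=0$. By compensation, one may equally take $A$ adapted, increasing and locally integrable.

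The \emph{control} $Z^D$ of a semimartingale $D$ is defined by $[D,W]=\int Z^Ddt$. It is linear in $D$ and satisfies $|Z^D|^2dt\le d\langle D^c\rangle$. For concave $\Phi\in C^2(\R)$, the jump terms in It\^o's formula are negative. Hence
\begin{equation}\label{ito}
d\Phi(D)\le\Phi'(D_-)\,dD+\tfrac12\Phi''(D)|Z^D|^2dt,\qquad Z^{\Phi(D)}=\Phi'(D)Z^D,
\end{equation}
where the inequality means that the difference of the two sides is monotone.

A progressive process $G$ with $\int_0^T|G|\,dt<\infty$ is called a \emph{rate} for a real \cadlag{} process $Y$ if $Y+\int G\,dt$ is a local supermartingale.

\begin{lemma}\label{lem:min}
If $G,G'$ are rates for $Y,Y'$, then $G1_{\{Y<Y'\}}+G'1_{\{Y\ge Y'\}}$ is a rate for $Y\wedge Y'$, and $Z^{Y\wedge Y'}=Z^Y1_{\{Y<Y'\}}+Z^{Y'}1_{\{Y\ge Y'\}}$ a.e.
\end{lemma}
\begin{proof}
The Meyer--Tanaka formula \cite[Chapter IV.7]{Pr} for $(Y'-Y)^+$ gives
\[
d(Y\wedge Y')=1_{\{Y_-<Y'_-\}}dY+1_{\{Y_-\ge Y'_-\}}dY'-dK
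\]
with $K$ increasing and $\Delta K\le|\Delta(Y-Y')|$. Since $Y-Y'$ is a special semimartingale, $K$ is locally integrable. Both claims follow.
\end{proof}

Finally we fix a \emph{floor}, that is, an adapted \cadlag{} process $L\le0$ such that $\sup_{s\le\cdot}|L_s-L_0|$ is locally integrable. Continuous adapted processes $L\le 0$ and martingales $L\le0$ are floors. The constraint $Y\ge L$ serves as the admissibility condition.

\section{Forward backward minimal supersolutions}\label{sec3}

A \emph{generator} is a function $g\colon\Omega\times[0,T]\times\R\times\R^d\to\,]-\infty,\infty]$. A \emph{terminal condition} is an $\F_T$-measurable $\xi$ with values in $[-\infty,\infty]$. The forward process is absorbed into $g$ and $\xi$ until Corollary \ref{cor:fb}. We use two assumptions.
\begin{enumerate}[leftmargin=48pt]
\item[\textsc{(lsc)}] A.e., the map $(y,z)\mapsto g_t(y,z)$ is lower semicontinuous.
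\item[\textsc{(quad)}] For each $R\in\N$ there are a progressive $\alpha^R\ge0$ with $\int_0^T\alpha^Rdt<\infty$ and an adapted, continuous, increasing $\gamma^R\ge0$ such that, a.e.,
\[
g_t(y,z)\ge-\alpha^R_t-\gamma^R_t|z|^2\qquad\text{for all }|y|\le R,\ z\in\R^d.
\]
\end{enumerate}
A family of generators satisfies \textsc{(quad)} \emph{uniformly} if the same $\alpha^R,\gamma^R$ work for all its members.

If $g$ is not positive, a limit of supersolutions can be finite at time $0$ and infinite later on. We therefore allow the value $+\infty$.

\begin{definition}\label{def}
An adapted process $Y$, \cadlag{} with values in $]-\infty,\infty]$, is a \emph{supersolution} if $Y\ge L$, $Y_T\ge\xi$, and for each $k\in\N$ the process $Y\wedge k$ has a rate $G^k$ with
\[
G^k\ge g(Y,Z^{Y\wedge k})\quad\text{a.e. on }\{Y<k\}.
\]
The set of supersolutions is denoted by $\cA(g,\xi)$. We call $Y$ \emph{finite} if $\sup_tY_t<\infty$ almost surely.
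\end{definition}

No measurability of $g$ is needed for this definition. Lemma \ref{lem:min} has the following consequences. We may and do take $G^k=0$ on $\{Y\ge k\}$. The controls $Z^{Y\wedge k}$ vanish on $\{Y\ge k\}$ and are consistent on $\{Y<k\}$; they define the control $Z$ of $Y$ on $\{Y<\infty\}$, and we put $Z=0$ elsewhere. The set $\cA(g,\xi)$, which always contains $Y\equiv\infty$, is stable under finite minima.

We first check that the definition extends the usual one.

\begin{proposition}\label{prop:cons}
Let $g$ be progressively measurable jointly in all variables and satisfy \textsc{(quad)}.
\begin{enumerate}[label=(\roman*)]
\item $Y$ is a finite supersolution if and only if it is a real semimartingale, $Y\ge L$, $Y_T\ge\xi$, and $g(Y,Z^Y)$ is a rate for $Y$.
\item If $g\ge0$ and $\F_0$ is trivial, every supersolution with $Y_0<\infty$ is finite.
\item Let the filtration be Brownian, $g\ge0$, $\xi\ge-\eta$ with $\eta\in L^1_+$, and $L=-E[\eta\,|\,\F_\cdot]$. Then the finite supersolutions are those of \cite{DHK,DM}, namely the solutions of \eqref{star} for which $\int Z\,dW$ is a supermartingale.
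\end{enumerate}
\end{proposition}
\begin{proof}
(i) Sufficiency follows from Lemma \ref{lem:min}. Conversely, let $Y$ be a finite supersolution. On $\{\sup|Y|<k\}$ we have $-\alpha^k-\gamma^k|Z|^2\le g(Y,Z)\le G^k$, so $\int_0^T|g(Y,Z)|\,dt<\infty$. After conditioning on $\F_0$-events, we may assume that $Y_0$ and $L_0$ are bounded. Let $\tau$ be a stopping time such that $Y<k$ on $[0,\tau[$ and $\int_0^\tau|g(Y,Z)|\,dt+\sup_{s\le\tau}|L_s|$ is integrable. For $m\ge k$, the process $Y\wedge m+\int g(Y,Z)\,dt$ stopped at $\tau$ is a local supermartingale with an integrable lower bound, hence a supermartingale. Let $m\to\infty$ by monotone convergence. Such times $\tau$ form a localizing sequence as $k\to\infty$.

(ii) Each $Y\wedge k$ is a local supermartingale. If $\sup_{s\le\tau}|L_s|$ is integrable, optional stopping gives $kP[\sup_{s\le\tau}Y_s>k]\le Y_0+E\sup_{s\le\tau}|L_s|$. Let $k\to\infty$.

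(iii) By (i) and martingale representation, a finite supersolution satisfies \eqref{star}. Then $\int Z\,dW\ge L-Y_0$, so $\int Z\,dW$ is a supermartingale. Conversely, \eqref{star} and the supermartingale property give $Y\ge E[\xi\,|\,\F_\cdot]\ge L$, and (i) applies.
\end{proof}

For a sequence of data $(g^n,\xi^n)$ and a limit $(g,\xi)$, consider the following condition.
\begin{enumerate}[leftmargin=48pt]
\item[\textsc{(epi)}] $\xi\le\liminf\xi^n$ and, a.e., $g_t(y,z)\le\liminf g^n_t(y_n,z_n)$ whenever $(y_n,z_n)\to(y,z)$.
\end{enumerate}
Equivalently for the generators: whenever $c<g_t(y,z)$, there is a neighbourhood of $(y,z)$ on which $g^n_t>c$ for all large $n$. In particular \textsc{(epi)} passes to subsequences. In contrast to \textsc{(rec)}, it involves no convex hull.

\begin{proposition}\label{prop:closed}
Let $(g^n)$ satisfy \textsc{(quad)} uniformly and assume \textsc{(epi)}. Let $Y^n\in\cA(g^n,\xi^n)$ converge a.e. in $]-\infty,\infty]$. Then there is $Y\in\cA(g,\xi)$ such that
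\[
Y=\lim Y^n\ \text{a.e.},\qquad Y\le\liminf Y^n\ \text{everywhere},\qquad Y_T=\liminf Y^n_T.
\]
Moreover, the controls $Z^n$ converge to $Z$ in $P\otimes dt$-measure on $\{Y<\infty\}$.
\end{proposition}
\begin{proof}
For each $k$, Lemma \ref{lem:limit} applies to the processes $Y^n\wedge k$ and their rates $G^{n,k}$. Hence $\hat Y=\liminf Y^n$ has one-sided limits in $]-\infty,\infty]$. Put $Y_t=\hat Y_{t+}$ for $t<T$ and $Y_T=\hat Y_T$, so that $Y\wedge k$ is the process furnished by the lemma. Then $Z^{Y^n\wedge k}\to Z^{Y\wedge k}$ in measure. Along a subsequence this convergence holds a.e., and $G^k=\liminf G^{n,k}$ is a rate for $Y\wedge k$.

At almost every point of $\{Y<k\}$ we eventually have $Y^n<k$. There $Z^n=Z^{Y^n\wedge k}$ and $G^{n,k}\ge g^n(Y^n,Z^n)$, so \textsc{(epi)} gives $G^k\ge g(Y,Z)$. The remaining assertions are contained in the lemma.
\end{proof}

\begin{theorem}\label{thm:ex}
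If $g$ satisfies \textsc{(lsc)} and \textsc{(quad)}, then $\cA(g,\xi)$ has a smallest element $\cE(g,\xi)$ for every $\xi$. In particular, if a finite supersolution exists, there is a unique minimal finite supersolution.
\end{theorem}
\begin{proof}
Let $I(Y)=E[\int_0^T\arctan Y_t\,dt+\arctan Y_T]$. Since $\cA(g,\xi)$ is stable under minima, $I$ has a decreasing minimizing sequence in it. Proposition \ref{prop:closed} with $g^n=g$ yields a minimizer $Y$. For any supersolution $Y'$ we then have $I(Y\wedge Y')=I(Y)$. Thus $Y\le Y'$ a.e. and at $T$, hence everywhere by right-continuity.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:stab}
Let $g$ satisfy \textsc{(lsc)} and \textsc{(quad)}, let $(g^n)$ satisfy \textsc{(quad)} uniformly, and assume \textsc{(epi)}. Then for every choice of $Y^n\in\cA(g^n,\xi^n)$,
\begin{equation}\label{stab}
\cE_t(g,\xi)\le\liminf_nY^n_t\qquad\text{for all }t\in[0,T],\text{ almost surely}.
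\end{equation}
If in addition each $g^n$ satisfies \textsc{(lsc)}, $g^n\le g$ and $\xi^n\le\xi$, then $\cE(g^n,\xi^n)\to\cE(g,\xi)$ everywhere, and the controls converge in measure on $\{\cE(g,\xi)<\infty\}$.
\end{theorem}
\begin{proof}
Let $h^m$ be the lower semicontinuous envelope in $(y,z)$ of $\inf_{n\ge m}g^n$, and let $\zeta^m=\inf_{n\ge m}\xi^n$. The $h^m$ satisfy \textsc{(lsc)}. They satisfy \textsc{(quad)} uniformly, with $\alpha^{R+1},\gamma^{R+1}$ in place of $\alpha^R,\gamma^R$. If $g^n_t>c$ on an open set for all $n\ge n_0$, then $h^m_t\ge c$ on that set for all $m\ge n_0$. Hence \textsc{(epi)} holds for $(h^m,\zeta^m)$ with the same limit $(g,\xi)$.

By Theorem \ref{thm:ex}, the processes $\cE(h^m,\zeta^m)$ exist. They increase with $m$, because the sets $\cA(h^m,\zeta^m)$ decrease. For $n\ge m$ we have $Y^n\in\cA(h^m,\zeta^m)$, so $\cE(h^m,\zeta^m)\le\inf_{n\ge m}Y^n$. Proposition \ref{prop:closed} provides $Y\in\cA(g,\xi)$ with
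\[
\cE(g,\xi)\le Y\le\lim_m\cE(h^m,\zeta^m)\le\liminf_nY^n
\]
everywhere. This is \eqref{stab}.

Under the additional assumptions, $\cE(g,\xi)\in\cA(g^n,\xi^n)$, so $\cE(g^n,\xi^n)\le\cE(g,\xi)$. With \eqref{stab} this gives convergence everywhere. Convergence of the controls follows from Proposition \ref{prop:closed}.
\end{proof}

For a generator which also depends on $x\in\R^N$, write $\cA(X)$ and $\cE(X)$ for the objects associated with $g(X,\cdot,\cdot)$ and $\varphi(X_T)$.

\begin{corollary}\label{cor:fb}
Let $g$ be lower semicontinuous in $(x,y,z)$ and let $\varphi$ be lower semicontinuous. Let $X^n\to X$ a.e. and $X^n_T\to X_T$ almost surely. Suppose that $g(X,\cdot,\cdot)$ and the $g(X^n,\cdot,\cdot)$ satisfy \textsc{(quad)} uniformly, as is the case if $g\ge0$. Then
\[
\cE(X)\le\liminf\cE(X^n)\quad\text{everywhere}.
\]
If moreover $g(X^n,\cdot,\cdot)\le g(X,\cdot,\cdot)$ and $\varphi(X^n_T)\le\varphi(X_T)$, then $\cE(X^n)\to\cE(X)$ everywhere.
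\end{corollary}
\begin{proof}
Lower semicontinuity of $g$ and $\varphi$ gives \textsc{(epi)}.
\end{proof}

\begin{remark}
By Proposition \ref{prop:cons}, the corollary contains the stability theorem of \cite[Section 3]{DM}. It is more general even for smooth convex generators. Condition \textsc{(rec)} requires
\[
g(x,\cdot)\le\sup_n\operatorname{clco}\{g(x_k,\cdot):k\ge n\}\quad\text{whenever }x_n\to x,
\]
where $\operatorname{clco}$ denotes the greatest common closed convex minorant. Take $g(x,z)=(1-xz)^2$ and $x_n=(-1)^n/n$. Since $g(x_k,1/x_k)=0$, the right-hand side vanishes identically, whereas $g(0,\cdot)=1$.
\end{remark}

The next statement shows that neither \textsc{(quad)} nor \textsc{(epi)} can be dispensed with.

\begin{proposition}\label{prop:sharp}
Let the filtration be Brownian.
\begin{enumerate}[label=(\roman*)]
\item Let $p\colon\R_+\to\R_+$ be continuous with $p(0)=0$ and $\limsup_{r\to\infty}p(r)/r^2=\infty$. Take $d=1$, $g(x,z)=-|x|\,p(|z|)$, $\varphi=1$, $L=0$ and $X\equiv x$. For $x\ne0$ there is no minimal supersolution, and $\inf\{Y_0:Y\in\cA(X)\}=0$. For $x=0$ this infimum equals $1$.
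\item Let $g,g^n\colon\R^d\to[0,\infty]$ be lower semicontinuous functions of $z$ alone, and let $z_n\to z$. Use the floor of Proposition \ref{prop:cons}(iii) with $\eta=|W_T|\sup_n|z_n|$. Then $\cE_0(g,z\cdot W_T)\le\liminf\cE_0(g^n,z_n\cdot W_T)$ if and only if $g(z)\le\liminf g^n(z_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $x=0$, the process $Y\wedge1$ is a bounded supermartingale with terminal value $1$, so $\cE\equiv1$.

Let $x\ne0$. Fix $\eps\in\,]0,1[$ and times $0<t_0<t_1<\dots\uparrow T$, and put $\eps_j=2^{-j}\eps$. Set $Y=\eps$ on $[0,t_0]$. If $Y$ has not reached $1$ before $t_j$, set $Y_{t_j}=\eps_j$. On $[t_j,t_{j+1}[$ let
\[
dY=b_j\,dt+r_j\,dW,\qquad b_j=|x|\,p(r_j),
\]
until $Y$ hits $\eps_{j+1}$ or $1$, and freeze it from then on. Once $Y$ has reached $1$, it stays there. All jumps are downward.

The $j$-th attempt fails with conditional probability at most
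\[
\exp(-2b_j\eps_{j+1}/r_j^2)+P\big[b_j(t_{j+1}-t_j)+r_j(W_{t_{j+1}}-W_{t_j})\le1\big].
\]
By the assumption on $p$, we can choose $r_j$ so that this is at most $1/2$. Then almost surely some attempt succeeds, and $Y$ is a supersolution. Since $\eps$ and $t_0$ are arbitrary, a minimal supersolution would vanish on $[0,T[$ and be at least $1$ at $T$. This is impossible, because local supermartingales of a Brownian filtration have no upward jumps.

(ii) It suffices to show $\cE_0(g,z\cdot W_T)=Tg(z)$; the same proof applies to $(g^n,z_n)$. If $g(z)<\infty$, then $z\cdot W_t+(T-t)g(z)$ is a supersolution, which gives one inequality. Conversely, let $Y$ be a finite supersolution and let $g'\le g$ be bounded and Lipschitz. The process $D_t=Y_t-z\cdot W_t-(T-t)g'(z)$ has the rate $g'(Z)-g'(z)=b\cdot Z^D$, with $b$ bounded. By Girsanov's theorem, $D$ is a local supermartingale under an equivalent measure. It has a lower bound which is integrable under that measure, and $D_T\ge0$. Hence $Y_0\ge Tg'(z)$. Take the supremum over $g'$.
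\end{proof}

\section{Markovian minimal supersolutions}\label{sec4}

From now on the filtration is the augmented filtration of $W$, and we assume the following.
\begin{enumerate}[leftmargin=48pt]
\item[\textsc{(sde)}] $\mu\colon[0,T]\times\R^N\to\R^N$ and $\sigma\colon[0,T]\times\R^N\to\R^{N\times d}$ are Borel, bounded at $x=0$, and Lipschitz in $x$ uniformly in $t$.
\item[\textsc{(mar)}] $g_t(x,y,z)$ is deterministic, Borel, and lower semicontinuous in $(x,y,z)$. For every $R$ there is $C_R$ such that $g_t(x,y,z)\ge-C_R(1+|z|^2)$ for $|x|+|y|\le R$. The function $\varphi\colon\R^N\to\,]-\infty,\infty]$ is lower semicontinuous.
\end{enumerate}
A \emph{diffusion on $[t,T]$} is a solution of $dX=\mu(X)\,ds+\sigma(X)\,dW$ on $[t,T]$ with $X_t\in L^2(\F_t)$. The one with $X_t=x$ is denoted by $X^{t,x}$. We write $\cL=\mu\cdot D+\frac12\operatorname{tr}(\sigma\sigma^\top D^2)$.

The floor is $\ell(X)$, for an arbitrary fixed $\ell\in C^2(\R^N)$ with $\ell\le0$. Replacing $\varphi$ by $\varphi\vee\ell$, we may assume $\varphi\ge\ell$. Since $X$ is continuous, $g(X,\cdot,\cdot)$ satisfies \textsc{(quad)}, and so $\cE(X)$ exists on $[t,T]$.

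\begin{theorem}\label{thm:markov}
Under \textsc{(sde)} and \textsc{(mar)} there is a lower semicontinuous function $u\colon[0,T]\times\R^N\to\,]-\infty,\infty]$ such that, for every $t$ and every diffusion $X$ on $[t,T]$,
\[
\cE_s(X)=u(s,X_s)\qquad\text{for all }s\in[t,T],\text{ almost surely}.
\]
In particular $u(t,x)=\cE_t(X^{t,x})$, and $\cE_\tau(X)=u(\tau,X_\tau)$ for all stopping times $\tau\in[t,T]$.
\end{theorem}

We use the following classical facts; see \cite{PP} and \cite[Sections 2 and 4]{EPQ}. Let $h_t(x,y,z)$ and $\psi(x)$ be bounded, Borel, and Lipschitz in $(x,y,z)$ uniformly in $t$. There is a bounded continuous function $w$ such that, for every diffusion $X$, the process $w(\cdot,X)$ solves the BSDE with data $h(X,\cdot,\cdot)$ and $\psi(X_T)$. The function $w$ is increasing in $(h,\psi)$, and every bounded supersolution dominates $w(\cdot,X)$. If $\mu,\sigma,h$ are continuous, then $w$ is a viscosity solution of $-\partial_tw-\cL w-h(x,w,\sigma^\top Dw)=0$.

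\begin{proof}
\emph{Step 1: Reduction to a generator bounded from below.}
Fix $m\in\N$ and a smooth $\rho=\rho_m\colon\R^N\to[0,m]$, equal to $m$ for $|x|\le m$ and to $0$ for $|x|\ge m+1$. Subtracting $\ell(X)$ from a supersolution turns $g$ into
\[
f_t(x,y,z)=g_t\big(x,y+\ell(x),z+\sigma_t^\top(x)D\ell(x)\big)+\cL\ell(t,x).
\]
Choose $C>0$ such that $f\ge-C(1+|z|^2)$ for $|x|\le m+1$ and $0\le y\le m$. Put
\[
\Phi(y)=\frac{1-e^{-2Cy}}{2C},\quad\kappa=\Phi\circ\rho,\quad C'=C\vee\sup|\cL\kappa|,\quad\psi=\Phi\big((\varphi-\ell)\wedge\rho\big).
\]
With $y=\Phi^{-1}(r)$ and $z=q/\Phi'(y)$, define
\[
h_t(x,r,q)=\begin{cases}+\infty,&r<0,\\ \Phi'(y)\big(f_t(x,y,z)+C|z|^2\big),&0\le r<\kappa(x),\\ -C',&r\ge\kappa(x).\end{cases}
\]
Then $h\ge-C'$, with equality on the closed set $\{r\ge\kappa(x)\}$. It follows that $h$ is lower semicontinuous in $(x,r,q)$.

Let $h^j$ and $\psi^j$ be the inf-convolutions of $h\wedge j$ and $\psi$ with $j|\cdot|$, taken in $(x,r,q)$ and in $x$ respectively. They are bounded and Lipschitz, and they increase to $h$ and $\psi$. By the projection theorem $h^j$ is Lebesgue measurable in $t$, hence Borel after a change on a null set of times. Let $w^j$ be the functions associated with $(h^j,\psi^j)$, and let $w=\sup_jw^j$. Then $w$ is lower semicontinuous, and $w^j\ge-C'T$.

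\emph{Step 2: Lower bound.}
Let $Y\in\cA(X)$ and $Y'=(Y-\ell(X))\wedge\rho(X)$. Since $\ell+\rho\le m$, we may apply Lemma \ref{lem:min} to $Y\wedge m$ and $(\ell+\rho)(X)$. It shows that $Y'$ has a rate $G'$ with $G'\ge f(X,Y',Z^{Y'})$ on $\{Y'<\rho(X)\}$.

By \eqref{ito}, the bounded process $V=\Phi(Y')$ has the rate $\Phi'(Y')(G'+C|Z^{Y'}|^2)$. This rate dominates $h(X,V,Z^V)$ on $\{V<\kappa(X)\}$. Since $V=V\wedge\kappa(X)$, Lemma \ref{lem:min} allows us to replace it by $-\cL\kappa\ge-C'$ on the complement. Moreover $V_T\ge\psi(X_T)$. Thus $V$ is a bounded supersolution for $(h,\psi)$, and therefore for each $(h^j,\psi^j)$. We obtain
\begin{equation}\label{lower}
w(\cdot,X)\le\Phi\big((Y-\ell(X))\wedge\rho(X)\big).
\end{equation}
In particular $w\le\kappa$.

\emph{Step 3: An approximate supersolution.}
Apply Proposition \ref{prop:closed}, with the constant floor $-C'T$, to the increasing sequence $w^j(\cdot,X)$. It gives a supersolution $V\le w(\cdot,X)$ for $(h,\psi)$, with equality a.e. and at $T$. By right-continuity $V\ge w^j(\cdot,X)$ everywhere, so $V=w(\cdot,X)$ everywhere. Since $h=\infty$ for $r<0$, we have $V\ge0$. Taking $X=X^{t,x}$ shows that $0\le w\le\kappa$. Hence
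\[
u_m:=\ell+\Phi^{-1}(w)
\]
is well defined and lower semicontinuous, and $\ell\le u_m\le\ell+\rho_m$.

By Proposition \ref{prop:cons}(i) and martingale representation, $dV=Z^VdW-H\,ds-dA$ with $H=h(X,V,Z^V)$ and $A$ increasing. All jumps of $V$ are downward, and so are those of $Y'=\Phi^{-1}(V)$. It\^o's formula then shows that $Y'$ has the control $Z^V/\Phi'(Y')$ and the rate $H/\Phi'(Y')-C|Z^{Y'}|^2$. On $\{Y'<\rho(X)\}$ this rate equals $f(X,Y',Z^{Y'})$. On the complement, Lemma \ref{lem:min} lets us use $-\cL\rho$ instead. Consequently $u_m(\cdot,X)$ is a supersolution for the data
\[
g^m=\begin{cases}g,&y<\ell(x)+\rho_m(x),\\ -\cL(\ell+\rho_m),&\text{otherwise},\end{cases}\qquad\varphi^m=\varphi\wedge(\ell+\rho_m).
\]

\emph{Step 4: Conclusion.}
The function $\cL\rho_m$ vanishes for $|x|<m$, so $\sup_m|\cL(\ell+\rho_m)|$ is locally bounded. Hence the $g^m(X,\cdot,\cdot)$ satisfy \textsc{(quad)} uniformly. On each bounded set of $(x,y)$ we have $g^m=g$ for large $m$, and $\varphi^m\to\varphi$. So \textsc{(epi)} holds. Theorem \ref{thm:stab} and \eqref{lower} give, everywhere,
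\[
\cE(X)\le\liminf_mu_m(\cdot,X)\le\sup_mu_m(\cdot,X)\le\cE(X).
\]
The function $u=\sup_mu_m$ is lower semicontinuous and does not depend on $X$. This proves the theorem.
\end{proof}

\begin{remark}\label{rem:floor}
A supersolution on $[t,T]$ extends to $[0,T]$ by the value $+\infty$, so the past of the forward process plays no role. The construction of $u$ depends only on the coefficients. Hence $u(t,x)$ is also the initial value of the problem posed in the filtration of $W_{t+\cdot}-W_t$, which is how $u$ is defined in \cite{DM}.

In the setting of \cite{DM}, where $g\ge0$ and $\varphi\ge-c(1+|x|)$, let $\ell$ have polynomial growth and satisfy $\ell\le-K(1+|x|)$. For $K$ large, $E[\varphi(X_T)\,|\,\F_s]\ge\ell(X_s)$, and $\sup_s|\ell(X^{t,x}_s)|$ is integrable. By Proposition \ref{prop:cons}, every such floor yields the function $u$ of \cite{DM}.
\end{remark}

\section{Viscosity supersolutions}\label{sec5}

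We now relate $u$ to the equation
\begin{equation}\label{pde}
-\partial_tv-\cL v-g_t(x,v,\sigma_t^\top(x)Dv)=0\qquad\text{on }[0,T[\,\times\R^N.
\end{equation}
We say that $\chi\in C^{1,2}$ \emph{touches $v$ from below} at $(t,x)$ if $\chi(t,x)=v(t,x)$ and $\chi\le v$ on a neighbourhood of $(t,x)$ in $[0,T]\times\R^N$.

\begin{definition}
A lower semicontinuous $v\colon[0,T]\times\R^N\to\,]-\infty,\infty]$ is a \emph{viscosity supersolution} of \eqref{pde} if
\[
-\partial_t\chi-\cL\chi-g_t(x,\chi,\sigma^\top D\chi)\ge0\quad\text{at }(t,x)
\]
whenever $t<T$ and $\chi$ touches $v$ from below at $(t,x)$.
\end{definition}

\begin{theorem}\label{thm:visc}
In addition to \textsc{(sde)} and \textsc{(mar)}, let $\mu,\sigma$ be continuous and let $g$ be lower semicontinuous in $(t,x,y,z)$.
\begin{enumerate}[label=(\roman*)]
\item $u$ is the smallest viscosity supersolution $v$ of \eqref{pde} with $v\ge\ell$ and $v(T,\cdot)\ge\varphi$.
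\item A lower semicontinuous $v\ge\ell$ is a viscosity supersolution of \eqref{pde} if and only if, for every $(t,x)$, the process $v(\cdot,X^{t,x})$ is a supersolution on $[t,T]$ with generator $g(X^{t,x},\cdot,\cdot)$ and terminal condition $v(T,X^{t,x}_T)$.
\end{enumerate}
\end{theorem}

Every lower semicontinuous $v>-\infty$ lies above some admissible $\ell$, so (ii) involves no growth condition. In (i) some lower bound is unavoidable, as Tychonoff's solutions of the heat equation show. In the situation of Remark \ref{rem:floor}, $u$ is minimal among all viscosity supersolutions with a polynomial lower bound and $v(T,\cdot)\ge\varphi$.

\begin{proof}
\emph{Step 1: Sufficiency in (ii).}
Let $\chi$ touch $v$ from below at $(t,x)$, where $t<T$. Put $X=X^{t,x}$, $Y=v(\cdot,X)$, $a=(\partial_t+\cL)\chi$ and $b=\sigma^\top D\chi$. Suppose that $a+g(x,\chi,b)>\eps>0$ at $(t,x)$. There are $\delta\in\,]0,T-t[$ and $\lambda>0$ such that, on $K=[t,t+\delta]\times\bar B_\delta(x)$, we have $v\ge\chi$ and
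\[
a+g(\cdot,\chi+r,b+q)\ge\eps-\lambda|q|^2\qquad\text{for }0\le r\le\delta,\ q\in\R^d.
\]
Indeed, for $|q|\le\delta$ this follows from lower semicontinuity, and for $|q|>\delta$ from \textsc{(mar)} with $\lambda$ large.

Take an integer $k>\delta+\max_K|\chi|$ and put $D=Y\wedge k-\chi(\cdot,X)$. Let $\tau$ be the first time $s$ at which $s=t+\delta$, $|X_s-x|=\delta$ or $D_s\ge\delta$. Then $D_t=0$, $\tau>t$, and $D\ge0$ on $[t,\tau]$. On $[t,\tau[$ the rate $G^k+a$ of $D$ is at least $\eps-\lambda|Z^D|^2$. For $\Psi(r)=1-e^{-2\lambda r}$, inequality \eqref{ito} gives a local martingale $M$ with $M_t=0$ and
\[
M_s\ge\Psi(D_s)+\eps\int_t^s\Psi'(D_r)\,dr,\qquad s\in[t,\tau].
\]
So $M$ stopped at $\tau$ is a nonnegative local martingale which starts at $0$ and ends at a strictly positive value. This is impossible.

By Theorem \ref{thm:markov}, it follows in particular that $u$ is a viscosity supersolution. By construction $u\ge\ell$ and $u(T,\cdot)=\varphi$.

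\emph{Step 2: Minimality.}
Let $v$ be as in (i). We use the notation of the proof of Theorem \ref{thm:markov}. Now $h$ is lower semicontinuous in $t$ as well, so we include $t$ in the inf-convolution, which makes $h^j$ continuous. We claim that the bounded lower semicontinuous function $\tilde v=\Phi((v-\ell)\wedge\rho)$ is a viscosity supersolution for $h$. Let $\tilde\chi$ touch $\tilde v$ from below at $(t,x)$, where $t<T$.

If $\tilde v(t,x)<\kappa(x)$, then $\chi=\ell+\Phi^{-1}(\tilde\chi)$ touches $v$ from below at $(t,x)$. With $y=\chi-\ell$ and $z=\sigma^\top D(\chi-\ell)$, the chain rule gives, at $(t,x)$,
\[
-\partial_t\tilde\chi-\cL\tilde\chi=\Phi'(y)\big(-\partial_t\chi-\cL\chi+\cL\ell+C|z|^2\big)\ge\Phi'(y)\big(f_t(x,y,z)+C|z|^2\big).
\]
The right-hand side equals $h_t(x,\tilde\chi,\sigma^\top D\tilde\chi)$.

If $\tilde v(t,x)=\kappa(x)$, then $\tilde\chi$ touches $\kappa$ from below at $(t,x)$. Hence $-\partial_t\tilde\chi-\cL\tilde\chi\ge-\cL\kappa\ge-C'$, which is the value of $h$ there. The claim is proved.

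Since $h\ge h^j$ and $\tilde v(T,\cdot)\ge\psi^j$, Lemma \ref{lem:comp} yields $\tilde v\ge w^j$ for all $j$. Thus $v\ge u_m$ for all $m$, and (i) follows.

\emph{Step 3: Necessity in (ii).}
Let $v\ge\ell$ be a viscosity supersolution. Define $\bar g=g$ on the closed set $\{y\ge v(t,x)\}$ and $\bar g=\infty$ elsewhere. The data $(\bar g,v(T,\cdot))$ satisfy the assumptions of the theorem; let $\bar u$ be the corresponding function. As $v$ is a viscosity supersolution for $\bar g$, part (i) gives $\bar u\le v$.

For $X=X^{t,x}$, the process $\bar u(\cdot,X)$ is a supersolution for $\bar g$. Rates are finite a.e., so $\bar u(\cdot,X)\ge v(\cdot,X)$ a.e. The left-hand side is right-continuous and $v$ is lower semicontinuous. Letting $s\downarrow t$ therefore gives $\bar u(t,x)\ge v(t,x)$ for $t<T$, while equality at $T$ is known. Hence $v=\bar u$, and $v(\cdot,X)$ is a supersolution for $\bar g\ge g$.
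\end{proof}

\appendix
\section{Limits and comparison: technical results}

The first lemma is stated in the general filtration of Section \ref{sec2}.

\begin{lemma}\label{lem:limit}
Let $k\in\N$, and let $Y^n$ be processes with $L\le Y^n\le k$, rates $G^n$ and controls $Z^n$. Suppose that $(Y^n)$ converges a.e. and that, for every $R\ge k$,
\[
G^n\ge-\alpha^R-\gamma^R|Z^n|^2\quad\text{a.e. on }\{Y^n\ge-R\},
\]
with $\alpha^R,\gamma^R$ as in \textsc{(quad)}. Then $\hat Y=\liminf Y^n$ has right and left limits. Define $Y_t=\hat Y_{t+}$ for $t<T$ and $Y_T=\hat Y_T$. Then:
\begin{enumerate}[label=(\roman*)]
\item $Y$ is a semimartingale, $L\le Y\le\hat Y$ everywhere, and $Y=\hat Y$ a.e.;
\item $Z^n\to Z:=Z^Y$ in $P\otimes dt$-measure;
\item along any subsequence on which $Z^n\to Z$ a.e., the process $G=\liminf G^n$ is a rate for $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
After conditioning on the events $\{L_0\ge-r\}$, we may assume that $L_0$ is bounded. There is a localizing sequence each of whose members $\tau$ has the following properties, for some constants $R\ge k$ and $\gamma$:
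\begin{itemize}
\item $L\ge-R$ and $\gamma^R\le\gamma$ on $[0,\tau[$;
\item $\int_0^\tau\alpha\,dt$ is bounded, where $\alpha=\alpha^R$;
\item $\Lambda=k+\sup_{s\le\tau}|L_s|$ is integrable.
\end{itemize}
Fix such a $\tau$ and put $\lambda=4\gamma+2$. Choose a concave $\Phi\in C^2(\R)$ and constants $0<c<C$ with
\[
\Phi(0)=0,\quad\Phi'(0)=1,\quad c\le\Phi'\le C\ \text{on }\R,\quad\Phi''=-\lambda\Phi'\ \text{on }[-R-k,R+k].
\]
Write $dY^n=dM^n-dA^n-G^ndt$, with $M^n$ a local martingale and $A^n$ predictable and increasing. All processes to which we apply \eqref{ito} are dominated by $\Lambda$ on $[0,\tau]$. Hence local martingale terms can be removed from expectations by localization and dominated convergence.

\emph{Step 1: A priori bounds.}
On $[0,\tau]$ the measure $dV^n=dA^n+(G^n+\alpha+\gamma|Z^n|^2)\,dt$ is positive. Since $\lambda/2-\gamma\ge1$, inequality \eqref{ito} gives
\[
d\Phi(Y^n)\le\Phi'(Y^n_-)\,dM^n-c\,dV^n-c|Z^n|^2dt+C\alpha\,dt.
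\]
Therefore $S^n=\Phi(Y^n_{\cdot\wedge\tau})-C\int_0^{\cdot\wedge\tau}\alpha\,dt$ is a supermartingale, and $E[V^n_\tau+\int_0^\tau|Z^n|^2dt]$ is bounded in $n$. Consequently
\begin{equation}\label{apriori}
C_1:=\sup_nE\Big[A^n_\tau+\int_0^\tau\big(|G^n|+|Z^n|^2\big)dt\Big]<\infty.
\end{equation}

\emph{Step 2: The limit process.}
By optional stopping and Fatou's lemma, $S=\liminf S^n$ is an optional strong supermartingale. By Mertens' theorem \cite[Appendix I]{DeM}, it has right and left limits, $S_+\le S$, and $S_+$ is a \cadlag{} supermartingale. On $[0,\tau]$ we have $\hat Y=\Phi^{-1}(S+C\int\alpha\,dt)$. Since $\tau$ runs through a localizing sequence, $\hat Y$ has one-sided limits, and $Y$ is a semimartingale with $L\le Y\le\hat Y$. On each path, $Y$ and $\hat Y$ differ at most at countably many times. This proves (i).

As $L\le Y\le k$, the semimartingale $Y$ is special. Write $Y=Y_0+M+B$, with $M$ a local martingale and $B$ predictable of finite variation. Localizing further, we may assume that $\int_0^\tau(|dB|+|Z|^2dt)$ is integrable. Put $D^n=Y^n-Y$. Then $D^n\to0$ a.e., and $|D^n_-|\le R+k$ on $]0,\tau]$.

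\emph{Step 3: Convergence of the controls.}
For $\eps>0$, choose a concave $\Psi\in C^2(\R)$ with $\Psi(0)=0$, $|\Psi'|\le2\eps$ and $\Psi''=-1$ on $[-\eps,\eps]$. Applying \eqref{ito} to $\Psi(D^n)$ and using \eqref{apriori}, we get
\[
\frac12E\int_0^\tau1_{\{|D^n|\le\eps\}}|Z^n-Z|^2dt\le2\eps\Big(2E\Lambda+C_1+E\int_0^\tau|dB|\Big)=:\eps C_2.
\]
Since $D^n\to0$ in measure, it follows for every $\delta>0$ that
\[
\limsup_n\,(P\otimes dt)\big[\,|Z^n-Z|>\delta,\ t\le\tau\big]\le2\eps C_2/\delta^2.
\]
Letting $\eps\to0$ proves (ii).

\emph{Step 4: The limiting rate.}
Pass to a subsequence on which $Z^n\to Z$ a.e. On $[0,\tau]$ we have $G\ge-\alpha-\gamma|Z|^2$, and $E\int_0^\tau|G|\,dt<\infty$ by \eqref{apriori} and Fatou's lemma. The negative parts of the $G^n$ need not be uniformly integrable, so we add a correction. From $|Z^n|^2\le2|Z^n-Z|^2+2|Z|^2$ we obtain
\begin{equation}\label{Hn}
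H^n:=G^n+\tfrac\lambda2|Z^n-Z|^2\ge-\alpha-2\gamma|Z|^2\quad\text{on }[0,\tau].
\end{equation}
Let $\theta^n=\Phi'(D^n_-)$. This process is predictable, takes values in $[c,C]$, and tends to $1$ a.e. By \eqref{ito},
\[
d\Phi(D^n)\le\theta^nd(M^n-M)-\theta^n(H^ndt+dB)\quad\text{on }[0,\tau].
\]
Hence, for $s<t$ and $F\in\F_s$,
\begin{equation}\label{test}
E\Big[1_F\int_{s\wedge\tau}^{t\wedge\tau}\theta^n(H^ndr+dB)\Big]\le E\Big[1_{F\cap\{s<\tau\}}\big(\Phi(D^n_s)-\Phi(D^n_{t\wedge\tau})\big)\Big].
\end{equation}
For Lebesgue-almost every $s$ we have $D^n_s\to0$ almost surely. Also $\liminf D^n_{t\wedge\tau}\ge0$, because $Y\le\hat Y$ everywhere. For such $s$, Fatou's lemma shows that the right-hand side of \eqref{test} has limit superior at most $0$.

The weights $\theta^n$ need not tend to $1$ on the singular part of $dB$, but it is enough that they stay positive there. Consider the finite measure $\nu(\Gamma)=E\int_0^\tau1_\Gamma(|dB|+dr)$ on the predictable $\sigma$-field. Along a further subsequence, $\theta^n$ converges weakly in $L^2(\nu)$ to a predictable $\theta$ with values in $[c,C]$. Since $\theta^n\to1$ a.e., we have $\theta=1$ a.e. on $[0,\tau]$.

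In \eqref{test}, use weak convergence for the $dB$-integral, and Fatou's lemma with \eqref{Hn} for the $dr$-integral. For the process
\[
\tilde B=\int_0^{\cdot\wedge\tau}(G\,dr+\theta\,dB)
\]
this gives $E[1_F(\tilde B_t-\tilde B_s)]\le0$. The inequality holds first for almost every $s<t$, and then for all $s<t$ by right-continuity. Thus $\tilde B$ is a predictable supermartingale of integrable variation. By uniqueness of the Doob--Meyer decomposition, it is decreasing. Then $\int\theta^{-1}d\tilde B$ is decreasing too, and it equals $B+\int G\,dr$ on $[0,\tau]$. This proves (iii).
\end{proof}

The second lemma is a standard consequence of \cite{CIL}. We include the reduction because our supersolutions are only semicontinuous and the time $0$ is included.

\begin{lemma}\label{lem:comp}
Let $\mu,\sigma$ be continuous and satisfy \textsc{(sde)}. Let $h$ be bounded, continuous, and Lipschitz in $(x,y,z)$ uniformly in $t$. For \eqref{pde} with $h$ in place of $g$, let $w$ be a bounded continuous viscosity subsolution and $v$ a bounded viscosity supersolution, with $w(T,\cdot)\le v(T,\cdot)$. Then $w\le v$.
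\end{lemma}
\begin{proof}
We first treat $t>0$. After multiplying $v$ and $w$ by $e^{Kt}$ with $K$ large, we may assume that the nonlinearity is Lipschitz and decreasing in $y$. By the linear growth of $\mu$ and $\sigma$, for $K'$ large and any $\eps>0$ the function
\[
w_\eps=w-\eps e^{K'(T-t)}(1+|x|^2)
\]
is again a subsolution. On the boundary of any sufficiently large ball, $w_\eps\le\inf v$. The Lipschitz assumptions give the structure condition \cite[(3.14)]{CIL}; see \cite[Example 3.6]{CIL}. The comparison theorem on bounded cylinders \cite[Theorem 8.2]{CIL}, with time reversed, yields $w_\eps\le v$ for $t>0$. Let $\eps\to0$.

Now suppose that $v(0,x)<w(0,x)$ for some $x$. By continuity of $w$, there are $c,\delta>0$ such that $v(t,x')\ge v(0,x)+2c$ for $0<t\le\delta$ and $|x'-x|\le\delta$. Fix $a$ with $a\delta^2>2\sup|v|$, and for $b>0$ put $\chi(t,x')=bt-a|x'-x|^2$. On $[0,\delta\wedge(c/b)]\times\bar B_\delta(x)$, the function $v-\chi$ attains its minimum at a point $(0,x')$ with $|x'-x|<\delta$. The supersolution inequality at this point reads $b\le-\cL\chi-h$. The right-hand side is bounded independently of $b$, which is a contradiction for large $b$.
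\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} M.~T. Barlow and P.~Protter. On convergence of semimartingales. In \emph{S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, 188--193. Springer, 1990.
\bibitem{BM} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.} 19:581--597, 1992.
\bibitem{BPT} B.~Bouchard, D.~Possama\"i and X.~Tan. A general Doob--Meyer--Mertens decomposition for $g$-supermartingale systems. \emph{Electron. J. Probab.} 21, 2016. arXiv:1505.00597.
\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27:1--67, 1992.
\bibitem{DHB} F.~Delbaen, Y.~Hu and X.~Bao. Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} 150:145--192, 2011.
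\bibitem{DeM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.
\bibitem{DHK} S.~Drapeau, G.~Heyne and M.~Kupper. Minimal supersolutions of convex BSDEs. \emph{Ann. Probab.} 41:3973--4001, 2013.
\bibitem{DKRT} S.~Drapeau, M.~Kupper, E.~Rosazza Gianin and L.~Tangpi. Dual representation of minimal supersolutions of convex BSDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52:868--887, 2016.
\bibitem{DM} S.~Drapeau and C.~Mainberger. Stability and Markov property of forward backward minimal supersolutions. \emph{Electron. J. Probab.} 21:1--15, 2016. arXiv:1503.00240.
\bibitem{EK} R.~Elie and I.~Kharroubi. Adding constraints to BSDEs with jumps: an alternative to multidimensional reflections. arXiv:0903.3372.
\bibitem{EPQ} N.~El Karoui, S.~Peng and M.-C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7:1--71, 1997.
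\bibitem{GHK} H.~Gerdes, G.~Heyne and M.~Kupper. Stability of minimal supersolutions of convex BSDEs. Preprint, 2013.
\bibitem{HKM} G.~Heyne, M.~Kupper and C.~Mainberger. Minimal supersolutions of BSDEs with lower semicontinuous generators. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50:524--538, 2014.
\bibitem{Kob} M.~Kobylanski. Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} 28:558--602, 2000.
\bibitem{PP} E.~Pardoux and S.~Peng. Backward stochastic differential equations and quasilinear parabolic partial differential equations. In Lecture Notes in Control and Inform. Sci. 176, 200--217. Springer, 1992.
\bibitem{Peng} S.~Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob--Meyer's type. \emph{Probab. Theory Related Fields} 113:473--499, 1999.
\bibitem{PX} S.~Peng and M.~Xu. Constrained BSDE and viscosity solutions of variation inequalities. arXiv:0712.0306.
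\bibitem{Pr} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Second edition, Springer, 2005.
\end{thebibliography}
\end{document}
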